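\documentclass[11pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\def\Q{{\sf Q}}
\def\P{{\sf P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\FF{{\cal F}}
\def\one{{\bf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Vertex expansion and separators in cubes, grids and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that if the steps of a graph commute, then the number of vertices needed to cut it
into pieces of a prescribed type is governed by the vertex expansion of a single piece.
It follows that the integrity of the $n$-cube is $\Theta(2^n\sqrt{(\log n)/n})$, and that the
least fraction of the vertices of the torus $\Z_k^n$, $n\geq 2$, which meets every
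noncontractible cycle is $\Theta(\min\{1,(\log n)/k\})$. The lower bounds are new, and they
match upper bounds of Balogh, M\'esz\'aros and Wagner and of Alon.
\end{abstract}

\section{Introduction}

Many questions about a graph ask how few vertices can be deleted so that each remaining
component is simple in some sense, for instance small, or free of a certain kind of cycle.
When two pieces are wanted this is an isoperimetric problem, and on the cube, the grid and
the torus it is well understood. When there are many pieces, even the order of magnitude
has been unknown in two basic cases.

The first is the {\em integrity} of the cube. Barefoot, Entringer and Swart \cite{BES} defined
the integrity $I(G)$ to be the minimum, over vertex sets $Z$, of $|Z|$ plus the size of the
largest component of $G-Z$. In 1991 Beineke, Goddard, Hamburger, Kleitman, Lipman and
Pippert \cite{BGH} placed $I(\{0,1\}^n)$ between constant multiples of $2^n/\sqrt n$ and
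$2^n(\log n)/\sqrt n$. Balogh, M\'esz\'aros and Wagner \cite{BMW} lowered the upper bound to
$O(2^n\sqrt{(\log n)/n})$. To our knowledge the order of the lower bound has not been improved.

The second concerns {\em spines} of the torus $\Z_k^n$, that is, vertex sets which meet every
noncontractible cycle. Bollob\'as, Kindler, Leader and O'Donnell \cite{BKLO} asked how
small a spine can be, and built one of density $n^{\log_2(3/2)}/k$. Alon and Klartag \cite{AK}
reduced this to $O(\sqrt n/k)$, using ideas from work on parallel repetition and foams
\cite{Raz,KORW}, and Alon \cite{Alon} then reached $O((\log n)/k)$. A spine meets each of
$k^{n-1}$ parallel circles, so its density is at least $1/k$. We know of no lower bound of
larger order, and it has been open whether the factor $\log n$ is needed.

The two problems have the same obstacle. One would like to apply an isoperimetric inequality
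to each component and add the results, but a deleted vertex can lie on the boundary of $n$
or more components. Counting boundary edges instead of boundary vertices avoids this overcount,
but gives only $(\log n)/n$ for the density on the cube and $1/k$ on the torus. Merging the components
into two groups also avoids it, but then one can no longer use the fact that the components are small.

Our approach has a parallel in Montenegro's work on mixing times \cite{Mon}. That paper describes a
boundary by the whole distribution of its exit probabilities, through the level sets used
by Morris and Peres \cite{MP}. The size of one level set is a vertex quantity, while
the integral over all levels is an edge quantity. It also shows that an intermediate quantity, the
$2$-gradient, retains its dependence on set size in product spaces. We use this result for the integrity of product graphs. For our main theorem we trim the
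components in an optimal way, and obtain an inequality between vertex counts at each level
of the exit probability. If any boundary vertex were still shared, then these inequalities
would integrate to say that more edges go from one set to another than come back.

The conclusion is that after a small amount of trimming the components have disjoint boundaries,
of total size at most twice the number of deleted vertices. This holds for grids, tori and all
Cayley graphs of abelian groups, and with another constant for any product of graphs of bounded
degree. Together with Harper's inequality it gives
$$
(1-o(1))\,2^n\sqrt{\frac{\log n}{n}} \;\leq\; I(\{0,1\}^n) \;\leq\; (2+o(1))\,2^n\sqrt{\frac{\log n}{n}}\ ,
$$
and with the $2$-gradient it gives the order of $I(H^n)$ for every fixed connected graph $H$.
Together with Pl\"unnecke's inequality it shows that every spine of $\Z_k^n$ has density at least
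$$
\frac{\log(n+1)}{2k+3\log(n+1)}\ ,
$$
so Alon's construction is optimal up to a constant factor. This settles the order of magnitude in both
problems. We do not determine the leading constants.

The commutation property that we assume is an undirected form of Pl\"unnecke's \cite{Plu}.
Petridis \cite{Pet} sorts vertices by degree in a similar way in his proof of Pl\"unnecke's
inequality, and the case of two components is close to the routing theorem of Lehman and Ron \cite{LR}.
What is new in our argument is that the number of components is unrestricted and does not enter the bound.

Section \ref{sec:prelim} contains the definitions and the three inequalities that we quote.
The trimming theorem is proved in Section \ref{sec:separators}. It is applied to integrity in
Section \ref{sec:integrity} and to spines in Section \ref{sec:spine}.


\section{Preliminaries} \label{sec:prelim}

Let $G$ be a finite simple graph with vertex set $K$ and maximum degree $\Delta\geq 1$, and let
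$\mu$ be the uniform probability measure on $K$. We write $u\sim v$ for adjacency, $N(v)$ for the set of
neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. The {\em boundary} $\partial A$ of $A\subset K$ is the
set of vertices outside $A$ with a neighbor in $A$, and $\bar A=A\cup\partial A$. The
{\em Cartesian power} $H^n$ consists of $n$-tuples of vertices of $H$, two being adjacent when
they are adjacent in one coordinate and equal in the others. The cube $\{0,1\}^n$, the grid $[k]^n$
and the torus $\Z_k^n$ are the powers of an edge, a path and a cycle. Logarithms are natural
unless a base is shown.

The {\em lazy walk} on $G$ has $\P(u,v)=1/(2\Delta)$ for $u\sim v$, and holds with the remaining
probability. The {\em flow} $\Q(A,B)=\sum_{v\in A}\mu(v)\,\P(v,B)$ is symmetric in $A$ and $B$.
As in \cite{MP,Mon}, the {\em level sets} of $B$ are $B_u=\{v\in K:\P(v,B)>u\}$, and
\begin{equation} \label{eqn:levels}
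\int_0^1 \mu(A\cap B_u)\,du = \Q(A,B)=\Q(B,A)\ .
\end{equation}
For $A\neq\emptyset$, the {\em vertex expansion} and, when $\mu(A)\leq 1/2$, the
{\em $2$-gradient} \cite{HT} are
$$
h(A)=\frac{\mu(\partial A)}{\mu(A)}
\qquad\textrm{and}\qquad
h_2^+(A)=\frac{1}{\mu(A)}\sum_{v\in A}\mu(v)\,\sqrt{\P(v,A^c)}\ .
$$

\begin{definition}
Let $D\geq 1$. The graph $G$ is {\em $D$-commutative} if for every ordered pair $v\sim y$ there is a map
$\tau:N(y)\setminus\{v\}\rightarrow N(v)$, at most $D$-to-one, with $\tau(z)\sim z$ for every $z$.
A $1$-commutative graph is called {\em commutative}.
\end{definition}

Thus each path $v,y,z$ is assigned a path $v,\tau(z),z$ with the same ends. We allow $\tau(z)=y$, so
every graph is $\max\{1,\Delta-1\}$-commutative, and paths and cycles are commutative.
A Cartesian product of $D$-commutative graphs is $D$-commutative. Indeed, suppose that $v$ and $y$ differ
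in coordinate $i$. If $z$ differs from $y$ in that same coordinate, use the map of the $i$th factor.
Otherwise let $\tau(z)$ be $z$ with its $i$th coordinate changed to $v_i$. In particular cubes, grids and
tori are commutative. So is the Cayley graph of any symmetric generating set which is closed under
conjugation: if $v=ya$ and $z=yb$, then $\tau(z)=vb=z\,(b^{-1}ab)$ will do.

We need three known inequalities. The first is due to Talagrand \cite{Tal} for the cube, and is
extended to other products in \cite[Theorem 5.1]{Mon} by means of Bobkov's inequality \cite{Bob}.

\begin{theorem} \label{thm:known}
\begin{enumerate}
\item[(a)] {\rm \cite{Mon}} There is an absolute constant $c_0\in(0,1]$ such that, for every connected graph $H$
with at least two vertices and every vertex set $A$ of $H^n$ with $0<\mu(A)\leq 1/2$,
$$
h_2^+(A)\geq c_0\,\beta(H)\,\sqrt{\frac{\log(1/\mu(A))}{n}}
\quad\textrm{where}\quad
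\beta(H)=\min_{S}\frac{\Q(S,S^c)}{\sqrt{\mu(S)\mu(S^c)}}\ .
$$
The minimum is over nonempty proper vertex sets of $H$, and is computed for the lazy walk on $H$.
\item[(b)] {\rm \cite{Har}} Among subsets of $\{0,1\}^n$ of a given size, $|\partial A|$ is minimized by a
set which consists of all points of weight less than some $s$ and some of the points of weight $s$.
\item[(c)] {\rm \cite{Plu,Pet}} If $A$ and $B$ are finite nonempty subsets of an abelian group and $t\geq 1$,
then some nonempty $X\subset A$ satisfies $|X+tB|\leq (|A+B|/|A|)^t\,|X|$, where $tB=B+\cdots+B$ has $t$ summands.
\end{enumerate}
\end{theorem}

If $H$ has $k$ vertices and maximum degree $\delta$, then in (a) at least one edge leaves $S$,
so $\Q(S,S^c)\geq 1/(2\delta k)$ and $\beta(H)\geq 1/(\delta k)$.


\section{Separators, Level Sets and Vertex Expansion} \label{sec:separators}

In this section we show that the sharing of boundary vertices can be eliminated at little cost.
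We then deduce that the best separator is determined, up to a constant factor, by the
expansion of one set.

\begin{theorem} \label{thm:main}
Let $G$ be $D$-commutative, let $Z\subset K$, and let $C_1,\ldots,C_r$ be the components of $G-Z$.
Then there are sets $A_j\subset C_j$, possibly empty, such that $\bar A_1,\ldots,\bar A_r$ are
pairwise disjoint and
$$
\sum_j \mu(\partial A_j)\leq 2D\,\mu(Z)\ ,
\qquad
\sum_j \mu(C_j\setminus A_j)\leq 2D\,\mu(Z)\ .
$$
In particular, if $h(A)\geq h_0\geq 0$ for every nonempty subset $A$ of a component, then
\begin{equation} \label{eqn:main}
\mu(Z)\geq \frac{h_0}{2D+(2D+1)\,h_0}\ .
\end{equation}
\end{theorem}

Some trimming is unavoidable. If $Z$ is the set of points of even weight in the cube, then the
components are single points and $\sum_j\mu(\partial C_j)=n\,\mu(Z)$. The linear dependence on $D$
is also necessary. A star with $D+1$ leaves is $D$-commutative, and if $Z$ is its center then all
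but one of the leaves must be discarded.

On a vertex-transitive graph, (\ref{eqn:main}) has a converse.

\begin{corollary} \label{cor:transitive}
Let $G$ be commutative and vertex-transitive. Let $\FF$ be a family of vertex sets which is closed under
automorphisms and under taking subsets, and which has a nonempty member. Put
$h_0=\min_{\emptyset\neq A\in\FF}h(A)$. Then the least density $\sigma$ of a set $Z$ such that
every component of $G-Z$ is in $\FF$ satisfies
$$
\frac{h_0}{2+3h_0}\leq\sigma\leq\frac{h_0}{1+h_0}\ .
$$
\end{corollary}

\begin{example}
Let $\FF$ consist of the sets with at most $\ell$ vertices. On a cycle of length $r(\ell+1)$, $r\geq2$,
we have $h_0=2/\ell$ and $\sigma=1/(\ell+1)=h_0/(2+h_0)$, so the constant $2$ in the lower bound cannot be
reduced. On a complete graph with $m>\ell$ vertices we have $h_0=(m-\ell)/\ell$ and
$\sigma=(m-\ell)/m$, so the upper bound is attained.
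\end{example}

Commutativity enters only through the next lemma, which compares the exit probabilities at the two
ends of an edge.

\begin{lemma} \label{lem:exit}
In the setting of Theorem \ref{thm:main} let $W\subset K\setminus Z$, and let $Y$ be the set of vertices
which have a neighbor in $W\cap C_j$ for at least two values of $j$. Then $Y\subset Z$, and if
$v\in W\cap C_j$ is adjacent to $y\in Y$ then
$$
\P(v,Y)\geq \frac 1D\,\P(y,W\setminus C_j)\ .
$$
\end{lemma}

\begin{proof}
A vertex outside $Z$ has no neighbors in components other than its own, so $Y\subset Z$. Let $\tau$ be the
map given for the pair $v\sim y$. If $z\in W\setminus C_j$ is a neighbor of $y$, then $\tau(z)$ is
adjacent to both $v$ and $z$. These are vertices of $W$ in different components, so $\tau(z)\in Y$.
Since $\tau$ is at most $D$-to-one, $|N(v)\cap Y|\geq |N(y)\cap (W\setminus C_j)|/D$. Now divide by $2\Delta$.
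\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $U=K\setminus Z$. For $W\subset U$ and $y\in Z$, let $m(y,W)$ be the smaller of $2$ and the
number of $j$ for which $y$ has a neighbor in $W\cap C_j$. Fix $\kappa>D$, and choose $W\subset U$ to minimize
$$
F(W)=\mu(U\setminus W)+\kappa\sum_{y\in Z}\mu(y)\,m(y,W)\ .
$$
Let $Y=\{y\in Z:m(y,W)=2\}$, which is the set in Lemma \ref{lem:exit}. We claim that $Y$ is empty.

For $y\in Y$ let $p_1(y)\geq p_2(y)$ be the two largest terms of the sequence
$\P(y,W\cap C_1),\ldots,\P(y,W\cap C_r)$, and set
$$
t_i(y)=\frac{\P(y,W)-p_i(y)}{D}\qquad(i=1,2).
$$
Then $0\leq t_1(y)\leq t_2(y)\leq 1$. Since $p_1(y)+p_2(y)\leq\P(y,W)$, we also have
\begin{equation} \label{eqn:two}
t_1(y)+t_2(y)\geq \frac 1D\,\P(y,W)\ .
\end{equation}

Consider the effect of removing the level set $Y_u$ from $W$. By Lemma \ref{lem:exit}, every neighbor
$v\in W$ of $y$ has $\P(v,Y)\geq t_1(y)$. Apart from those in one component where $p_1(y)$ is attained,
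they all have $\P(v,Y)\geq t_2(y)$. So $y$ keeps no neighbors in $W\setminus Y_u$ if $u<t_1(y)$, and keeps
neighbors in at most one component if $u<t_2(y)$. That is,
$$
m(y,W\setminus Y_u)\leq m(y,W)-\one_{u<t_1(y)}-\one_{u<t_2(y)}\qquad(y\in Y).
$$
For $y\in Z\setminus Y$ the value of $m$ does not increase. Hence $F(W)\leq F(W\setminus Y_u)$ implies that,
at every level $u\in[0,1]$,
$$
\mu(W\cap Y_u)\geq\kappa\sum_{y\in Y}\mu(y)\left(\one_{u<t_1(y)}+\one_{u<t_2(y)}\right).
$$
Integrating over $u$, and using (\ref{eqn:levels}) and (\ref{eqn:two}), we get
$$
\Q(W,Y)\geq\kappa\sum_{y\in Y}\mu(y)\,\bigl(t_1(y)+t_2(y)\bigr)
\geq\frac{\kappa}{D}\,\Q(Y,W)\ .
$$
The flow is symmetric and $\kappa>D$, so $\Q(Y,W)=0$. Every vertex of $Y$ has a neighbor in $W$, and
the claim follows.

Let $A_j=W\cap C_j$. We have $\bar A_j\subset C_j\cup Z$, and no vertex of $Z$ is adjacent to two of the
$A_j$, so the sets $\bar A_j$ are disjoint. Moreover
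$$
\mu(U\setminus W)+\kappa\,\mu(Z\cap\partial W)=F(W)\leq F(U)\leq 2\kappa\,\mu(Z)\ .
$$
As $\kappa>1$, the left side is at least $\mu(\partial W)=\sum_j\mu(\partial A_j)$. It is also at least
$\sum_j\mu(C_j\setminus A_j)$. There are finitely many choices of $W$, so one of them occurs along a sequence
$\kappa\downarrow D$, and this one satisfies both bounds of the theorem.

Finally, under the assumption on $h_0$,
$$
2D\,\mu(Z)\geq\sum_j\mu(\partial A_j)\geq h_0\,\mu(W)\geq h_0\,\bigl(1-(2D+1)\,\mu(Z)\bigr),
$$
which rearranges to (\ref{eqn:main}).
\end{proof}

All of our upper bounds come from covering the graph by random sets. This method is not new; see
\cite{KORW,AK,Alon} for the torus and \cite{BMW} for the cube. The following form is convenient.

\begin{lemma} \label{lem:cover}
Let $f:K\rightarrow[0,M]$ be a random function such that, for every $v\in K$,
$$
\E f(v)>0\qquad\textrm{and}\qquad \E\max_{u\in N[v]}f(u)\leq(1+\eta)\,\E f(v)\ .
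$$
Then there is a set $Z$ with $\mu(Z)\leq\eta/(1+\eta)$ such that each component of $G-Z$ lies in
the support of some realization of $f$.
\end{lemma}

\begin{proof}
Let $S=\{f>s\}$, where $s$ is uniform on $[0,M]$ and independent of $f$. The hypothesis says that
$0<\Pr(v\in\bar S)\leq(1+\eta)\Pr(v\in S)$. Take independent copies $S_1,S_2,\ldots$ of $S$, let $t(v)$ be
the first index with $v\in\bar S_t$, and put $Z=\{v:v\notin S_{t(v)}\}$. Each vertex is in $Z$ with
probability at most $\eta/(1+\eta)$, so some outcome has $\mu(Z)\leq\eta/(1+\eta)$. If $u\sim v$ and
$u\notin Z$, then $v\in\bar S_{t(u)}$ and so $t(v)\leq t(u)$. Therefore $t(\cdot)$ is constant on each
component of $G-Z$, and the component lies in the corresponding $S_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transitive}]
The lower bound is (\ref{eqn:main}) with $D=1$. For the upper bound take $A\in\FF$ with $h(A)=h_0$, and let
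$f$ be the indicator of the image of $A$ under a uniformly random automorphism. Then
$\E f(v)=\mu(A)$ and $\E\max_{u\in N[v]}f(u)=\mu(\bar A)$, so Lemma \ref{lem:cover} applies with $\eta=h_0$.
\end{proof}


\section{Integrity of Product Graphs} \label{sec:integrity}

In this section we combine Theorem \ref{thm:main} with the $2$-gradient. Let $\sigma(G,x)$ be the least
density of a set $Z$ such that every component of $G-Z$ has measure at most $x$, so that
$$
I(G)=|K|\,\min_{x\geq 0}\,\bigl(x+\sigma(G,x)\bigr).
$$

\begin{theorem} \label{th:products}
Let $H$ be a connected graph with $k\geq 2$ vertices and maximum degree $\delta$. If $k^{-n}\leq x\leq 1/4$ then
$$
\frac{c_0}{8\,\delta^2k}\,\sqrt{\frac{\log(1/x)}{n}}\;\leq\;\sigma(H^n,x)\;\leq\;27\,\sqrt{\frac{\log(1/x)}{n}}\ .
$$
If $H$ is a path or a cycle and also $x\geq e^{-n/96}$, then $27$ can be replaced by $83/k$.
\end{theorem}

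For fixed $H$ the two bounds agree up to a constant at every set size. For grids and tori with
$x\geq e^{-n/96}$ they agree up to an absolute constant. The factor $\sqrt{\log(1/x)}$ is the one that is lost
when the components are merged into two groups.

\begin{proof}
We start with the lower bound. Let
$$
h_0=\frac{c_0}{\delta k}\sqrt{\frac{\log(1/x)}{2n}}\ ,
$$
and note that $h_0<1$ because $x\geq k^{-n}$. We check that $h(A)\geq h_0$ whenever $0<\mu(A)\leq x$. This is
clear if $h(A)\geq 1$. Otherwise $\mu(\bar A)\leq 2x\leq 1/2$. The walk can leave $\bar A$ only from a vertex of
$\partial A$, so Theorem \ref{thm:known}(a) gives
$$
\mu(\partial A)\geq\sum_{v\in\bar A}\mu(v)\sqrt{\P(v,\bar A^c)}
\geq\mu(\bar A)\,\frac{c_0}{\delta k}\sqrt{\frac{\log(1/2x)}{n}}\geq h_0\,\mu(A)\ ,
$$
where we used $\log(1/2x)\geq\frac12\log(1/x)$. The graph $H^n$ is $\delta$-commutative, so by (\ref{eqn:main})
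we have $\sigma(H^n,x)\geq h_0/(4\delta+1)\geq h_0/(5\delta)$. This is at least the stated bound.

For the upper bound let $\epsilon=\sqrt{24\log(1/x)/n}$. We may assume that $\epsilon\leq 1/2$, that is
$x\geq e^{-n/96}$, since otherwise the bound exceeds $1$. Number the vertices of $H$ from $0$ to $k-1$,
in their natural order if $H$ is a path or a cycle. Let $\theta_1,\ldots,\theta_n$ be independent and
uniform on $[0,2\pi]$, and define
$$
w(v)=\prod_{i=1}^n\bigl(1+\epsilon\cos(\theta_i+2\pi v_i/k)\bigr),
\qquad f(v)=\max\{w(v)-1/x,\,0\}.
$$
For every choice of the angles $\sum_v\mu(v)w(v)=1$, so the support of $f$ has measure at most $x$.

Now fix $v$, and note that $\E w(v)=1$. The cosines are symmetrically distributed with mean square $1/2$, and
$\frac12(\sqrt{1+t}+\sqrt{1-t})\leq 1-t^2/8$ for $|t|\leq 1$. Hence
$\E\sqrt{w(v)}\leq(1-\epsilon^2/16)^n\leq x^{3/2}$, and
$$
\E f(v)=1-\E\min\{w(v),1/x\}\geq 1-x^{-1/2}\,\E\sqrt{w(v)}\geq 1-x\geq\frac 34\ .
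$$
Each factor of $w$ is at least $1/2$. So for $u\sim v$ we have $w(u)\leq(1+\gamma)w(v)$, where
$\gamma=4\epsilon$ in general and $\gamma=4\pi\epsilon/k$ for a path or a cycle. It follows that
$f(u)\leq f(v)+\gamma w(v)$, and Lemma \ref{lem:cover} applies with $\eta=4\gamma/3$. This gives the
constants $\frac{16}{3}\sqrt{24}<27$ and $\frac{16\pi}{3k}\sqrt{24}<83/k$.
\end{proof}

\begin{corollary}
If $H$ is a fixed connected graph with $k\geq2$ vertices, then as $n\rightarrow\infty$
$$
I(H^n)=\Theta\left(k^n\sqrt{\frac{\log n}{n}}\right).
$$
For the grid, with absolute constants and for all $k\geq2$ with $kn\leq e^{n/96}$,
$$
I([k]^n)=\Theta\left(k^{n-1}\sqrt{\frac{\log (kn)}{n}}\right).
$$
\end{corollary}

\begin{proof}
In both cases we may assume $n\geq 256$; for the grid this is forced by the hypothesis. The upper bounds
follow from Theorem \ref{th:products} with $x=1/(kn)$. For the lower bounds let $x=(kn)^{-1/4}$, which is at least
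$k^{-1}\sqrt{\log(kn)/n}$. Either some component has measure greater than $x$, or the deleted set has density
at least $\sigma(H^n,x)$, and Theorem \ref{th:products} applies.
\end{proof}

On the cube, Harper's inequality gives explicit constants.

\begin{corollary} \label{cor:cube}
Let $\xi=\sqrt{(\log n)/n}$. Then
$$
(1-o(1))\,\xi\,2^n\leq I(\{0,1\}^n)\leq(2+o(1))\,\xi\,2^n\ .
$$
\end{corollary}

\begin{proof}
Write $b_s=\sum_{j\leq s}\binom nj$. We use the standard estimate that $2^{-n}b_s=n^{-2c^2+o(1)}$
when $s=n/2-c\sqrt{n\log n}+O(1)$ with $c>0$ fixed.

For the lower bound we may assume that every component has measure at most $\xi$. Let $A$ be a nonempty
subset of a component, and define $s$ by $b_{s-1}\leq|A|<b_s$. Since $\xi=n^{-1/2+o(1)}$, we have
$s\leq n/2-(\frac12-o(1))\sqrt{n\log n}$, uniformly in $A$. Below the middle layer, any set of points of weight $s$
has at least as many neighbors of weight $s+1$ as it has members, by counting edges. So
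Theorem \ref{thm:known}(b) gives $|\partial A|\geq\binom ns$. For $j\leq s$ we have
$\binom n{j-1}/\binom nj\leq s/(n-s)$, and summing a geometric series shows that
$$
h(A)\geq\binom ns\Big/b_s\geq 1-\frac{s}{n-s}\geq(2-o(1))\,\xi\ .
$$
Now (\ref{eqn:main}) with $D=1$ gives $\mu(Z)\geq(1-o(1))\,\xi$.

For the upper bound let $A$ be a Hamming ball of radius $s=\lfloor n/2-\frac12\sqrt{n\log n}\rfloor$. By
Hoeffding's inequality $\mu(A)\leq n^{-1/2}=o(\xi)$. For $s-\sqrt n\leq j\leq s+1$ we have
$\binom n{j-1}/\binom nj=1-(2+o(1))\,\xi$, and $\xi\sqrt n\rightarrow\infty$. Therefore
$h(A)=\binom n{s+1}/b_s\leq(2+o(1))\,\xi$. Apply Corollary \ref{cor:transitive} to the family of
sets with at most $|A|$ vertices.
\end{proof}


\section{A Torus Spine} \label{sec:spine}

We finish with a problem in which the components are restricted by their topology and not by their size.
Let $k\geq3$. A closed walk in $\Z_k^n$ lifts to a walk in $\Z^n$ whose endpoints differ by $k\omega$ for some
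$\omega\in\Z^n$, its {\em winding vector}. A cycle is noncontractible if $\omega\neq0$. Let $\rho(k,n)$ be the
least density of a vertex set which meets every noncontractible cycle.

\begin{theorem} \label{thm:spine}
There is an absolute constant $C$ such that for all $k\geq3$ and $n\geq1$,
$$
\frac{\log(n+1)}{2k+3\log(n+1)}\leq\rho(k,n)\leq\min\left\{1,\ C\,\frac{\log(n+1)}{k}\right\}.
$$
The lower bound holds even for sets which are only required to meet the cycles with
$\omega\not\equiv0\pmod 2$. If $n\rightarrow\infty$ and $\log n=o(k)$, then
$$
\left(\frac12-o(1)\right)\frac{\log n}{k}\leq\rho(k,n)\leq(2+o(1))\,\frac{\log n}{k}\ .
$$
\end{theorem}

The order of the upper bound is Alon's \cite{Alon}; a short proof is included in order to obtain the constant.
The lower bound shows in particular that, for fixed $k$ and $\epsilon>0$ and for large $n$, every set of
density at least $2/3+\epsilon$ in $\Z_k^n$ contains a noncontractible cycle.

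A component of the complement of a spine may face itself across the spine, so its boundary in $\Z_k^n$ need not be
large. We therefore work in the cover $\Z_{2k}^n$, where the following inequality is available.

\begin{lemma} \label{lem:injective}
If $A\subset\Z_{2k}^n$ is nonempty and no two of its points are congruent modulo $k$, then
$$
h(A)\geq(n+1)^{1/k}-1\geq\frac{\log(n+1)}{k}\ .
$$
\end{lemma}

\begin{proof}
Let $B=\{0,\pm e_1,\ldots,\pm e_n\}$, so that $A+B=\bar A$. By Theorem \ref{thm:known}(c) there is a nonempty
$X\subset A$ with $|X+kB|\leq(1+h(A))^k\,|X|$, where $kB$ is the $k$-fold sumset. The set $X+kB$ contains the
translates $X,\,X+ke_1,\ldots,X+ke_n$. These are pairwise disjoint, because the points of $X$ are distinct modulo $k$
and $0,ke_1,\ldots,ke_n$ are distinct in $\Z_{2k}^n$. So $(1+h(A))^k\geq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spine}]
Suppose that $Z\subset\Z_k^n$ meets every cycle with $\omega\not\equiv0\pmod2$. Then it meets every closed walk
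with this property. To see this, split the walk at repeated vertices into cycles and closed walks of length two.
The winding vectors add, and a closed walk of length two has $\omega=0$.

Let $\tilde Z\subset\Z_{2k}^n$ be the preimage of $Z$ under reduction modulo $k$, which has the same density as $Z$.
A path in $\Z_{2k}^n$ between two distinct points that are congruent modulo $k$ projects to a closed walk with
$\omega\not\equiv0\pmod 2$, and so it meets $\tilde Z$. Hence Lemma \ref{lem:injective} applies to every nonempty
subset of a component of $\Z_{2k}^n-\tilde Z$. The graph $\Z_{2k}^n$ is commutative, and (\ref{eqn:main}) with
$h_0=\log(n+1)/k$ is the lower bound.

For the upper bounds let $\ell=\lfloor k/2\rfloor$ and $0<\epsilon\leq1/2$. For $v\in\Z^n$ define
$$
w(v)=e^{-\lambda\|v\|_1},\qquad
g(v)=w(v)\,\min\left\{1,\ \frac{\max\{\ell-\|v\|_\infty,0\}}{\epsilon\ell}\right\},
\qquad\textrm{where}\quad
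\lambda=\frac{\log(2n/\epsilon)}{(1-\epsilon)\,\ell}\ .
$$
Under the probability measure proportional to $w$, each coordinate exceeds $t$ in absolute value with probability
at most $2e^{-\lambda t}$. Since $g=w$ where $\|v\|_\infty\leq(1-\epsilon)\ell$, a union bound gives
$\sum_v g(v)\geq(1-\epsilon)\sum_v w(v)$. Also, for $u\sim v$,
$$
g(u)\leq g(v)+\left(e^\lambda-1+\frac{e^\lambda}{\epsilon\ell}\right)w(v)\ .
$$
Together these show that
$$
\sum_{v\in\Z^n}\max_{u\in N[v]}g(u)\leq(1+\eta)\sum_{v\in\Z^n}g(v)
\qquad\textrm{with}\qquad
\eta=\frac{1}{1-\epsilon}\left(e^\lambda-1+\frac{e^\lambda}{\epsilon\ell}\right).
$$

Project $g$ to $\Z_k^n$ by summing over residue classes, and let $f$ be a uniformly random translate of the result.
Projection preserves the sum on the right and does not increase the sum on the left, so $f$ satisfies the hypothesis
of Lemma \ref{lem:cover}. The support of $f$ takes at most $2\ell-1<k$ values in each coordinate, so it contains
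no noncontractible cycle. Therefore $\rho(k,n)\leq\eta$.

With $\epsilon=1/2$ we get $\eta=O(\lambda)$ if $\lambda\leq1$, while $\rho(k,n)\leq1<\lambda$ otherwise. In either case
$\rho(k,n)=O(\log(n+1)/k)$. If $n\rightarrow\infty$ and $\log n=o(k)$, take $\epsilon=(\log n)^{-1/2}$ instead. Then
$\lambda=(2+o(1))(\log n)/k$ and $\eta=(1+o(1))\,\lambda$.
\end{proof}

The asymptotic bounds in Corollary \ref{cor:cube} differ by a factor of two, and those in Theorem \ref{thm:spine}
by a factor of four. In each case one factor of two is the gap in Corollary \ref{cor:transitive}. The cycle and the
complete graph show that closing it would require more information about the graph than commutativity and the
expansion of a single piece.


\end{document}
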